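\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Generators for the Grothendieck ring of the periplectic Lie supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Im, Reif and Serganova which
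identifies the supercharacter ring of $P(n)$ with a ring of supersymmetric
Laurent polynomials. The proof rests on one determinantal identity. It also
shows that the ring is generated over $\Z$ by the symmetric powers of the
natural module, the determinant character and its inverse.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial which is symmetric in $x_1,\ldots,x_m$ and in $y_1,\ldots,y_n$
is called supersymmetric if $t$ disappears from it upon setting $x_1=y_1=t$.
Stembridge \cite{St} proved that the supersymmetric power sums generate the
algebra of such polynomials in characteristic zero. Thus a condition imposed
on the variables can be traded for a list of generators, and these generators
come from tensor powers of the natural $\mathfrak{gl}(m|n)$-module.

Sergeev and Veselov \cite{SV} showed that conditions of this kind describe the
supercharacter rings of all basic classical Lie superalgebras; another proof
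was given by Gorelik \cite{Go}. For $GL(m|n)$ the answer is the ring of
supersymmetric Laurent polynomials, whose generators were studied in
\cite[Sec.~7]{SV} and \cite{Se}.

The periplectic supergroup $P(n)$ is not covered by \cite{SV}. Its
supercharacter ring $J(P(n))$ was determined by Im, Reif and Serganova. Put
$\cS_n:=\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]^{S_n}$.

\begin{maintheorem}[\cite{IRS19,IRS21}]\label{thm:main}
For every $n\ge1$, the supercharacter is an isomorphism from $J(P(n))$ onto
\[
J_n:=\{f\in\cS_n:\ f|_{x_1=t,\ x_2=t^{-1}}\text{ does not depend on }t\}.
\]
\end{maintheorem}

For $n\le1$ the condition is void, so $J_0=\Z$ and $J_1=\Z[x_1^{\pm1}]$.

The difficulty is to produce enough modules. The proof in \cite{IRS19,IRS21}
is an induction along the evaluation map $ds_n$, which by \cite{HR} is induced
by the Duflo--Serganova functor. Thin Kac modules account for the kernel of
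$ds_n$. Surjectivity is then derived from the Euler characteristic formula on
flag supervarieties \cite{GS}, the action of translation functors on thin Kac
modules \cite{BD}, the compatibility of these functors with the
Duflo--Serganova functor, and a filtration argument. More recently, Im and
Reif \cite{IR} expanded the simple supercharacters in Euler characters,
starting from the decomposition numbers of \cite{BD}.

In this paper we prove Theorem~\ref{thm:main} without any of these
constructions. Define $z$ and $H_r$ in $\cS_n$ by
\begin{equation}\label{eq:generators}
z:=x_1\cdots x_n,\qquad
\sum_{r\in\Z}H_ru^r:=\prod_{i=1}^n\frac{1-x_i^{-1}u}{1-x_iu},
\end{equation}
where the product is expanded at $u=0$, so that $H_r=0$ for $r<0$. Let $\cA_n$
be the subring of $\cS_n$ generated by $z^{\pm1}$ and all the $H_r$. These
generators are the supercharacters of two one-dimensional modules and of the
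symmetric powers of the natural module. The inclusions
$\cA_n\subseteq J(P(n))\subseteq J_n$ take a few lines each, and so
Theorem~\ref{thm:main} follows from a statement about Laurent polynomials,
which we have not seen in the literature.

\begin{maintheorem}\label{thm:generators}
For every $n\ge0$, one has $J_n=\cA_n$.
\end{maintheorem}

We keep the induction along $ds_n$, but apply it to $\cA_n$. Since $ds_n$ maps
generators to generators, surjectivity is automatic. What remains is to show
that the kernel lies in $\cA_n$, and this comes from taking the determinant of
a product of two matrices (Proposition~\ref{prop:identity}). Apart from the
standard description of $P(n)$-modules, we use only the PBW theorem and
textbook facts about Schur polynomials.

This plan follows the treatment of the general linear case in
\cite{St,SV,Se}. The closest model is \cite[Sec.~3]{Se}, where Sergeev obtains
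the kernel of the evaluation map from a Jacobi--Trudi determinant divisible by
$\prod_{i,j}(1-y_j/x_i)$. Setting $y_i=x_i^{-1}$ there does not solve our
problem, because it yields the square of the factor
$\prod_{i<j}(1-x_ix_j)$ that we need. We obtain the first power by
antisymmetrizing under $u\mapsto u^{-1}$. Two classical determinants then
appear: that of Jury's stability test \cite{Ju}, and the universal orthogonal
character of Koike and Terada \cite{KT}. The properties we need of both are
proved below.

\section{The periplectic Lie superalgebra and its supercharacters}

\subsection{Modules and weights}

We work over $\C$. The Lie superalgebra $\g=\mathfrak p(n)$ consists of the
endomorphisms of $V=\C^{n|n}$ with block form
\[
\begin{pmatrix}A&B\\ C&-A^t\end{pmatrix},\qquad B^t=B,\quad C^t=-C.
\]
Its even part is $\mathfrak{gl}(n)$. Let $\h$ be the subalgebra of diagonal
matrices, and let $\varepsilon_i\in\h^*$ be the $i$-th diagonal entry of $A$.
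The even part of $V$ has weights $\varepsilon_1,\ldots,\varepsilon_n$, and the
odd part has weights $-\varepsilon_1,\ldots,-\varepsilon_n$.

As usual, we identify the category $\cF_n$ of finite-dimensional
$P(n)$-modules with the category of finite-dimensional $\Z_2$-graded
$\g$-modules on which the action of $\mathfrak{gl}(n)$ integrates to an
algebraic action of $GL(n)$; see \cite[Sec.~2.2]{BD}. A module $M\in\cF_n$ is
the direct sum of its weight spaces $M_\mu$, $\mu\in\Z^n$, and we set
\[
\sch M:=\sum_\mu\sdim(M_\mu)\,x_1^{\mu_1}\cdots x_n^{\mu_n},
\]
where $\sdim$ is the even dimension minus the odd dimension. This is a
difference of two characters of $GL(n)$, so it belongs to $\cS_n$.

\subsection{The ring $J(P(n))$}

Let $\Pi$ denote the change of parity. By definition, $J(P(n))$ is the
Grothendieck ring of $\cF_n$ modulo the relations $[\Pi M]=-[M]$. The
supercharacter is a ring homomorphism $J(P(n))\to\cS_n$. The next two lemmas
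are well known, and we prove them for completeness.

\begin{lemma}\label{lem:injective}
The homomorphism $\sch:J(P(n))\to\cS_n$ is injective.
\end{lemma}

\begin{proof}
Order $\Z^n$ lexicographically. The zero weight space of $\g$ is $\h$, so the
order gives a decomposition $\g=\mathfrak n^-\oplus\h\oplus\mathfrak n^+$. Let
$L$ be simple, let $\lambda$ be its greatest weight, and let
$0\ne v\in L_\lambda$ be homogeneous. Then $\mathfrak n^+v=0$, and
$L=U(\mathfrak n^-)v$ by the PBW theorem. Hence the leading term of $\sch L$
is $\pm x^\lambda$. Moreover, $L$ is the unique simple quotient of a Verma
module of highest weight $\lambda$, so $\lambda$ determines $L$ up to $\Pi$.
Choose one simple module from each pair $\{L,\Pi L\}$. Their classes span
$J(P(n))$, and their supercharacters have distinct leading monomials, so they
are linearly independent.
\end{proof}

From now on we regard $J(P(n))$ as a subring of $\cS_n$. The following is the
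rank-one argument of \cite[Prop.~4.3]{SV}.

\begin{lemma}\label{lem:upper}
The ring $J(P(n))$ is contained in $J_n$.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. Let $X\in\g$ be the odd element with blocks
\[
A=0,\qquad B=E_{12}+E_{21},\qquad C=E_{21}-E_{12},
\]
where the $E_{ij}$ are matrix units. It is a sum of two vectors of weights
$\pm(\varepsilon_1+\varepsilon_2)$. Since $BC=-CB=E_{11}-E_{22}$, the operator
$X^2=\frac12[X,X]$ acts on a weight space $M_\mu$ as the scalar $\mu_1-\mu_2$.

Fix $c\ne0$ and $\nu\in\Z^{n-2}$, and let $N$ be the sum of the $M_\mu$ with
$\mu_1-\mu_2=c$ and $(\mu_3,\ldots,\mu_n)=\nu$. Then $X$ preserves $N$ and
$X^2=c$ on $N$. Thus $N$ has an invertible odd operator, and $\sdim N=0$. But
$\sdim N$ is the coefficient of $t^cx_3^{\nu_1}\cdots x_n^{\nu_{n-2}}$ in
$(\sch M)(t,t^{-1},x_3,\ldots,x_n)$.
\end{proof}

\subsection{Symmetric powers}

These are the only modules we need, together with two of dimension one.

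\begin{lemma}\label{lem:lower}
The ring $\cA_n$ is contained in $J(P(n))$.
\end{lemma}

\begin{proof}
The linear form $\tr A$ on $\g$ is half the supertrace, so it vanishes on
$[\g,\g]$. Hence $\pm\tr A$ define even one-dimensional $\g$-modules. They
integrate to the characters $\det^{\pm1}$ of $GL(n)$, and their
supercharacters are $z^{\pm1}$. Next, the symmetric superalgebra of $V$ is
$S(V_{\bar0})\otimes\bigwedge(V_{\bar1})$ as a $GL(n)$-module. The weights of
$V$ and \eqref{eq:generators} therefore give $\sch S^r(V)=H_r$.
\end{proof}

\section{The evaluation homomorphism}

From here on we deal only with Laurent polynomials. In this section and the
next, $n\ge2$ unless stated otherwise.

\subsection{The map $ds_n$}

For $f\in J_n$, put
\[
ds_n(f):=f(x_1,\ldots,x_{n-2},t,t^{-1}).
\]
By symmetry of $f$, the result does not involve $t$. It is symmetric in
$x_1,\ldots,x_{n-2}$, and for $n\ge4$ it inherits from $f$ the condition on
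$x_1$ and $x_2$. So $ds_n$ is a ring homomorphism $J_n\to J_{n-2}$.

\begin{lemma}\label{lem:onto}
One has $\cA_n\subseteq J_n$ and $ds_n(\cA_n)=\cA_{n-2}$.
\end{lemma}

\begin{proof}
A pair of variables equal to $t$ and $t^{-1}$ contributes the factor $1$ to
both products in \eqref{eq:generators}. Hence the substitution takes $z$ and
$H_r$ to the elements with the same names in $n-2$ variables.
\end{proof}

\subsection{Its kernel}

Let
\[
\cR:=\prod_{1\le i<j\le n}(1-x_ix_j).
\]
We recall the usual divisibility argument (compare \cite{St,HR,IRS21}).

\begin{lemma}\label{lem:divisible}
If $f\in\cS_n$ vanishes at $x_{n-1}=t$, $x_n=t^{-1}$, then $f=\cR g$ with
$g\in\cS_n$. If $f$ is a polynomial, then so is $g$.
\end{lemma}

\begin{proof}
In the factorial ring $\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]$, the kernel of the
substitution is the prime ideal generated by $1-x_{n-1}x_n$. By symmetry, each
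of the pairwise non-associate primes $1-x_ix_j$, $i<j$, divides $f$. Thus
$f=\cR g$, and $g$ is symmetric because $f$ and $\cR$ are. Finally,
$\cR|_{x_i=0}\ne0$, so the lowest power of $x_i$ is the same in $f$ and in $g$.
\end{proof}

\section{A determinantal formula for the kernel}

We prove that $\cR\,\cS_n\subseteq\cA_n$ in three steps. First we write $\cR$
as a determinant. Then we multiply the corresponding matrix by a second one,
so that the product has entries in $\cA_n$. Finally, we check that the
determinants so obtained are enough to give every multiple of $\cR$.

\subsection{A determinant equal to $\cR$}

Define symmetric polynomials $q_r$ and $h_r$, $r\in\Z$, by
\[
Q(u):=\prod_{i=1}^n(1-x_iu)=\sum_rq_ru^r,\qquad
\frac1{Q(u)}=\sum_rh_ru^r,
\]
with $h_r=0$ for $r<0$. The $h_r$ are the complete symmetric polynomials. For
$1\le j\le n-1$, all exponents of $u$ in $u^{-j}Q(u)=\sum_sq_{j+s}u^s$ satisfy
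$|s|\le n-1$. Antisymmetrizing under $u\mapsto u^{-1}$ gives
\begin{equation}\label{eq:antisym}
u^{-j}Q(u)-u^jQ(u^{-1})=\sum_{k=1}^{n-1}(u^{-k}-u^k)\,c_{kj},
\qquad c_{kj}:=q_{j-k}-q_{j+k}.
\end{equation}
The following evaluation is classical in stability theory \cite{Ju}.

\begin{lemma}\label{lem:jury}
One has $\det(c_{kj})_{1\le k,j\le n-1}=\cR$.
\end{lemma}

\begin{proof}
Call the determinant $d$. After the substitution $x_{n-1}=t$, $x_n=t^{-1}$ we
have $Q(t)=Q(t^{-1})=0$. Setting $u=t$ in \eqref{eq:antisym} then shows that
$(c_{kj})$ annihilates the nonzero row vector $(t^{-k}-t^k)_k$. So $d$
vanishes under the substitution, and $d=\cR g$ for a polynomial $g$ by
Lemma~\ref{lem:divisible}.

Each $q_r$ has degree at most $1$ in each variable, so $d$ has degree at most
$n-1$ in each variable. As $\cR$ has degree exactly $n-1$ in each variable,
$g$ is constant. At $x_1=\cdots=x_n=0$ the matrix $(c_{kj})$ is the identity,
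whence $g=1$.
\end{proof}

\subsection{The main identity}

For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_{n-1}\ge0)$, let
\begin{equation}\label{eq:o}
o_\lambda:=\det\bigl(h_{\lambda_i-i+k}-h_{\lambda_i-i-k}\bigr)_{1\le i,k\le n-1}.
\end{equation}
This is the universal orthogonal character of \cite{KT}, evaluated at
$x_1,\ldots,x_n$. We write $\delta_{a,b}$ for the Kronecker symbol.

\begin{proposition}\label{prop:identity}
For every such $\lambda$,
\[
\cR\,o_\lambda=
\det\bigl(\delta_{\lambda_i-i+j,\,0}-(-1)^nz\,H_{\lambda_i-i-j+n}\bigr)_{1\le i,j\le n-1}.
\]
In particular, $\cR\,o_\lambda\in\cA_n$.
\end{proposition}

\begin{proof}
Since $Q(u^{-1})=(-1)^nz\,u^{-n}\prod_i(1-x_i^{-1}u)$, dividing
\eqref{eq:antisym} by $Q(u)$ gives the equality of formal Laurent series
\[
u^{-j}-(-1)^nz\,u^{j-n}\sum_rH_ru^r
=\sum_{k=1}^{n-1}(u^{-k}-u^k)\Bigl(\sum_rh_ru^r\Bigr)c_{kj}.
\]
Comparing coefficients of $u^m$, we find
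\[
\delta_{m+j,\,0}-(-1)^nz\,H_{m-j+n}=\sum_{k=1}^{n-1}(h_{m+k}-h_{m-k})\,c_{kj}
\qquad(m\in\Z).
\]
For $m=\lambda_i-i$, this says that the matrix in the statement is the product
of the matrix in \eqref{eq:o} and $(c_{kj})$. Take determinants and apply
Lemma~\ref{lem:jury}.
\end{proof}

\begin{example*}
For $n=2$ and $\lambda=(1)$, the identity reads $\cR\,(x_1+x_2)=-zH_1$. For
$n=3$ and $\lambda=(0,0)$ or $(1,0)$, it reads
\[
\cR=\begin{vmatrix}1+zH_1&z\\ z&1\end{vmatrix},\qquad
\cR\,(x_1+x_2+x_3)=\begin{vmatrix}zH_2&zH_1\\ z&1\end{vmatrix}.
\]
\end{example*}

\subsection{The kernel lies in $\cA_n$}

We use three facts about the Schur polynomials $s_\mu(x_1,\ldots,x_n)$, where
$\mu$ runs over the partitions with at most $n$ parts \cite[Ch.~I, \S3]{Ma}.
They form a $\Z$-basis of $\Z[x_1,\ldots,x_n]^{S_n}$, with $s_\mu$ homogeneous
of degree $|\mu|$. Adding $1$ to all $n$ parts of $\mu$ multiplies $s_\mu$ by
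$z$. Lastly, the Jacobi--Trudi formula
$s_\mu=\det(h_{\mu_i-i+k})_{1\le i,k\le l}$ holds whenever $\mu$ has at most
$l$ nonzero parts.

\begin{proposition}\label{prop:kernel}
One has $\cR\,\cS_n\subseteq\cA_n$.
\end{proposition}

\begin{proof}
Expand \eqref{eq:o} by linearity in the columns. Choosing the first summand in
every column gives $s_\lambda$. Choosing the second summand in column $k$
lowers the degree by $2k$. Hence $o_\lambda-s_\lambda$ is a symmetric
polynomial all of whose terms have degree less than $|\lambda|$.

We show that $\cR\,s_\mu\in\cA_n$ by induction on $|\mu|$. Put
$\lambda_i=\mu_i-\mu_n$ for $i\le n-1$, so that $s_\mu=z^{\mu_n}s_\lambda$.
Then $s_\mu-z^{\mu_n}o_\lambda$ is an integral combination of the $s_\nu$ with
$|\nu|<|\mu|$ (the empty combination if $\mu=0$). Its product with $\cR$ lies
in $\cA_n$ by induction, and $z^{\mu_n}\cR\,o_\lambda\in\cA_n$ by
Proposition~\ref{prop:identity}. Thus $\cR\,s_\mu\in\cA_n$.

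Every element of $\cS_n$ is a symmetric polynomial times a power of $z^{-1}$,
and $z^{-1}\in\cA_n$. This completes the proof.
\end{proof}

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:generators}}

We prove $J_n=\cA_n$ by induction on $n$. Both rings are $\Z$ for $n=0$, and
both are $\Z[x_1^{\pm1}]$ for $n=1$. Let $n\ge2$. By Lemma~\ref{lem:onto} we
have $\cA_n\subseteq J_n$. Conversely, take $f\in J_n$. Then
$ds_n(f)\in J_{n-2}=\cA_{n-2}$, so the same lemma provides $a\in\cA_n$ with
$ds_n(f-a)=0$. By Lemma~\ref{lem:divisible} and
Proposition~\ref{prop:kernel},
\[
f-a\in\cR\,\cS_n\subseteq\cA_n.
\]
Hence $f\in\cA_n$, which proves Theorem~\ref{thm:generators}.
Lemmas~\ref{lem:injective}, \ref{lem:upper} and~\ref{lem:lower} now give
\[
J_n=\cA_n\subseteq J(P(n))\subseteq J_n,
\]
which proves Theorem~\ref{thm:main}. \qed

\begin{remark*}
Since $J(P(n))=\cA_n$, Lemma~\ref{lem:onto} also shows that
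$ds_n:J(P(n))\to J(P(n-2))$ is onto. This is the surjectivity theorem on which
the proof in \cite{IRS19,IRS21} is based.
\end{remark*}

\end{document}
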